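\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title[The higher Stirling formula and the classical limit]
{The remainder of the higher Stirling formula and the classical limit
of the multiple $q$-gamma functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the higher Stirling formula for the multiple gamma and $q$-gamma
functions of any order $n$, with explicit error bounds. The remainders of even
index $m\ge 2n(n-1)$ are completely monotonic up to sign, and the optimal
threshold is $2n(n-1)$ or $2n(n-1)-2$, according to the sign of one generalized
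Bernoulli number. We also write $G_n(w;q)$ as an infinite product of multiple
gamma functions and determine exactly along which complex sequences $q\to1$ it
converges to $G_n(w)$.
\end{abstract}
\maketitle

\section{Introduction}
The multiple gamma functions go back to Barnes \cite{Ba}. Vign\'eras \cite{Vi}
normalized them into a hierarchy $G_n(w)$, and Nishizawa \cite{Ni} found a
$q$-analogue $G_n(w;q)$. Ueno and Nishizawa \cite{UN} proved that
$G_n(w;q)\to G_n(w)$ as $q\uparrow1$. From this limit they obtained an
asymptotic expansion of $\log G_n$ (\emph{the higher Stirling formula}) and a
Weierstrass product. Their expansion comes with an $O$-estimate only, and their
limit is taken along the real axis.

The remainder has since been studied one order at a time. Ruijsenaars
\cite{Ru} wrote the remainder of index $m$ as a Laplace transform. For even
$m$ it is completely monotonic up to sign when $n=1$ (Alzer \cite{Al}), when
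$n=2$ (Koumandos \cite{Ko}, Pedersen \cite{Pe}), and when $n=3$ and $m\ge12$
(Koumandos and Pedersen \cite{KP1}). For these three orders, complete
monotonicity of positive order is known as well \cite{KP0,KP2}; we do not treat
that refinement. Nemes \cite{Ne} gave error bounds for the Barnes $G$-function
in the cut plane. We know of no theorem on the sign of these remainders for
any $n\ge4$.

On the $q$-side, Moak \cite{Mo} found a Stirling formula for $n=1$. Also for
$n=1$, Zhang \cite{Zh} gave a modular-type formula for $(x;q)_\infty$, and
Arabi Ardehali and Rosengren \cite{AR} recently expressed $(x;q)_\infty$ as a
product of gamma functions. The latter derive expansions as $q\to1$ with
$\arg\log q$ fixed.

Our main result, Theorem \ref{thm:main}, settles the sign of the remainder for
every $n$, simultaneously for all $0<q\le1$, and with the optimal threshold.
Theorem \ref{thm:bound} gives explicit error bounds for all indices
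$m\ge n$. We then give a product representation of $G_n(w;q)$ and use it to
replace the radial limit of \cite{UN} by a necessary and sufficient condition:
as $q\to1$ in the unit disc, $G_n(w;q)\to G_n(w)$ locally uniformly if and
only if
\begin{equation}\label{eq:crit}
 2\pi^2\,\frac{1-|q|^2}{|1-q|^2}-(n-1)\log\frac1{|1-q|}\longrightarrow+\infty .
\end{equation}

Section 2 recalls the functions involved. Section 3 expands $\log G_n(w;q)$
and decomposes the kernel of the remainder into partial fractions. Section 4
is devoted to the higher Stirling formula, Section 5 to the product
representation, and Section 6 to the classical limit.

\section{A survey of $G_n(w)$ and $G_n(w;q)$}
Our variable $w$ is the $z+1$ of \cite{UN}. Throughout, $n\ge1$ and
\[
 d=n-1,\qquad \lambda=2\pi,\qquad [x]_r=x(x-1)\cdots(x-r+1).
\]
Let $e_l$ be the $l$-th elementary symmetric function of $1,\dots,d$, and put
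\[
 P(y)=\binom{y+d}{d}=\frac1{d!}\sum_{l=0}^de_l\,y^{d-l},\qquad
 f(t)=\Bigl(\frac t{1-e^{-t}}\Bigr)^n=\sum_{k\ge0}c_kt^k .
\]
Thus $c_k=(-1)^kB^{(n)}_k/k!$, where the $B_k^{(n)}$ are the Bernoulli numbers
of order $n$.

\subsection{The multiple gamma function}
By \cite{Vi} (see \cite[Theorem 2.1]{UN}) there is a unique hierarchy with
$G_0(w)=w$, $G_n(w+1)=G_{n-1}(w)G_n(w)$, $G_n(1)=1$ and
$(\log G_n)^{(n+1)}\ge0$ on $[1,\infty)$. Define polynomials $G_{n,j}$ by
$\binom{z-u}{d}=\sum_jG_{n,j}(z)u^j$, and set
\[
 \zeta_n(s,w)=\sum_{k\ge0}\frac{P(k)}{(w+k)^{s}},\qquad
 A_n(w;1)=-\sum_{j=0}^dG_{n,j}(w-1)\,\zeta'(-j).
\]
We use the known formula (cf.\ \cite{Va})
\begin{equation}\label{eq:G}
 \log G_n(w)=A_n(w;1)+(-1)^{d}\,\partial_s\zeta_n(0,w),
 \qquad w\in\C\setminus(-\infty,0].
\end{equation}
It follows from the uniqueness just quoted. The right side vanishes at $w=1$,
because $(-1)^d\zeta_n(s,w)=\sum_jG_{n,j}(w-1)\zeta(s-j,w)$. It satisfies the
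recurrence by Pascal's rule. Its derivative of order $n+1$ is
\begin{equation}\label{eq:Psi}
 \Psi(w):=n!\sum_{k\ge0}\frac{P(k)}{(w+k)^{n+1}},
\end{equation}
which is positive for $w>0$.

\subsection{The multiple $q$-gamma function}
Let $q=e^{-\tau}$ with $\Re\tau>0$, and $q^w=e^{-\tau w}$. As in
\cite[(3.1)]{UN},
\begin{equation}\label{eq:Gq}
 G_n(w;q)=e^{A_n(w;q)}\prod_{k\ge0}(1-q^{w+k})^{(-1)^nP(k)},
\end{equation}
where $A_n(w;q)$ is the following polynomial in $w$, of degree at most $n$:
\[
 A_n(w;q)=-\binom{w-1}n\log(1-q)+\sum_{k\ge1}\binom{w-1-k}{d}\log(1-q^k).
\]
For $w>0$, $\log G_n(w;q)$ is formed from \eqref{eq:Gq} with principal
logarithms. We put $G_n(w;1)=G_n(w)$.

For $0<q<1$ these functions satisfy the same recurrence and normalization as
the $G_n(w)$, with $G_0(w;q)=(1-q^w)/(1-q)$ \cite{Ni}. Induction on $n$ and
analytic continuation in $\tau$ give
\begin{equation}\label{eq:nodes}
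 \log G_n(j;q)=\log G_n(j)=0\qquad(j=1,\dots,n+1).
\end{equation}

\section{The expansion of $\log G_n(w;q)$ and its kernel}
In Sections 3 and 4 we suppose $0<q\le1$ and $m\ge n$, and write $M=m+1-n$.
Let $\mu_1$ be Lebesgue measure on $(0,\infty)$, and let
$\mu_q=\tau\sum_{l\ge1}\delta_{l\tau}$ for $q<1$. Put
\[
 \rho_m(t)=f(t)-\sum_{k=0}^mc_kt^k,\qquad
 R_m(w;q)=\int e^{-wt}\,\frac{\rho_m(t)}{t^{n+1}}\,d\mu_q(t).
\]
For $q<1$ let $\Lambda_k(w;q)=\tau^{k-n}\Li_{n+1-k}(q^w)$, and let
\[
 \Lambda_k(w;1)=\begin{cases}
 \dfrac{(-w)^{n-k}}{(n-k)!}\Bigl(\sum_{j=1}^{n-k}\dfrac1j-\log w\Bigr),&k\le n,\\[8pt]
 (k-n-1)!\,w^{n-k},&k>n.\end{cases}
\]

\begin{prop}\label{prop:exp}
For $\Re w>0$,
\begin{equation}\label{eq:exp}
 \log G_n(w;q)=A_n(w;q)+(-1)^d\Bigl\{\sum_{k=0}^mc_k\Lambda_k(w;q)+R_m(w;q)\Bigr\}.
\end{equation}
\end{prop}

\begin{proof}
For $q<1$ we have
\begin{equation}\label{eq:lambert}
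\begin{split}
 -\sum_{k\ge0}P(k)\log(1-q^{w+k})&=\sum_{l\ge1}\frac{q^{lw}}{l(1-q^l)^n}\\
 &=\int e^{-wt}\frac{f(t)}{t^{n+1}}\,d\mu_q(t),
\end{split}
\end{equation}
and we insert $f=\sum_{k\le m}c_kt^k+\rho_m$. For $q=1$ the same insertion in
the Mellin integral of $\zeta_n$ gives
\[
 \Gamma(s)\zeta_n(s,w)=\sum_{k=0}^mc_k\Gamma(s+k-n)w^{n-k-s}
 +\int_0^\infty e^{-wt}t^{s-n-1}\rho_m(t)\,dt .
\]
The last integral is holomorphic at $s=0$. Divide by $\Gamma(s)$,
differentiate at $s=0$, and use \eqref{eq:G}.
\end{proof}

For $q=1$, \eqref{eq:exp} is Ruijsenaars' form \cite{Ru} of the higher
Stirling formula, that is, the expansion of \cite{UN} arranged in powers of
$w$. It continues $R_m(w;1)$ analytically to $|\arg w|<\pi$.

We next decompose $\rho_m$ by residues, as Pedersen \cite{Pe} did for $n=2$.
For $l,r\ge0$ with $l+r\le d$, and for $k\ge1$, put
\begin{gather*}
 a_l=\frac{e_l\lambda^l}{[m-1]_l},\qquad
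 b_{l,r}=a_l\frac{[d-l]_r}{[m-l-1]_r},\qquad
 \gamma_{k,r}=k^{-m}\sum_{l=0}^{d-r}b_{l,r}(ik)^l,\\
 Y(x)=\sum_{k\ge1}\sum_{r=0}^d\frac{\gamma_{k,r}\,k^r}{(k-ix)^{r+1}},\qquad
 C_m=\frac{2\,(m-1)!}{d!\,(m-n)!\,\lambda^{m+1}} .
\end{gather*}

\begin{prop}\label{prop:pf}
Let $Y^*(x)=\overline{Y(\bar x)}$. For $\Re t>0$,
\begin{equation}\label{eq:pf}
 \rho_m(t)=\tfrac12(-1)^nC_mt^{m+1}
 \bigl\{i^{m+1}Y(t/\lambda)+(-i)^{m+1}Y^*(t/\lambda)\bigr\}.
\end{equation}
\end{prop}

\begin{proof}
Integrate
\[
 \frac{f(s)}{s^{m+1}(s-t)}=\frac{1}{(1-e^{-s})^n\,s^M(s-t)}
\]
over the boundary of the square $|\Re s|,|\Im s|\le(2N+1)\pi$. The integrand
is $O(N^{-2})$ there, so the sum of all residues is zero. The residues at $0$
and $t$ add up to $\rho_m(t)/t^{m+1}$.

The substitution $v=1-e^{-u}$ shows that $e^{yu}(1-e^{-u})^{-n}$ has residue
$P(y)$ at $u=0$. Comparing powers of $y$, we see that
$g(s)(1-e^{-s})^{-n}$ has residue $P(\partial_s)g$ at a point of
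$i\lambda\Z$ where $g$ is holomorphic. By Leibniz' rule,
\[
 \frac{\rho_m(t)}{t^{m+1}}=\sum_{s\in i\lambda\Z\setminus\{0\}}\ \sum_{r=0}^d
 \frac{P^{(r)}(\partial_s)s^{-M}}{(t-s)^{r+1}} .
\]
Since $M+d=m$,
\[
 P^{(r)}(\partial_s)s^{-M}=\sum_{l=0}^{d-r}(-1)^{d-l-r}
 \frac{e_l\,[d-l]_r\,(m-l-r-1)!}{d!\,(M-1)!\;s^{m-l-r}} .
\]
For $s=-i\lambda k$ and $t=\lambda x$ we have $t-s=i\lambda(k-ix)$, and the
term with index $r$ becomes
$\frac12(-1)^ni^{m+1}C_m\gamma_{k,r}k^r(k-ix)^{-r-1}$. The points
$s=i\lambda k$ give the conjugate series.
\end{proof}

\section{The higher Stirling formula}
We first give the error bounds. Put
\[
 I_m=\int_0^\infty\frac{y^MP(y)}{e^{2\pi y}-1}\,dy
 =\frac1{d!}\sum_{l=0}^d\frac{e_l\,(m-l)!\,\zeta(m+1-l)}{\lambda^{m+1-l}} .
\]

\begin{thm}\label{thm:bound}
Let $m\ge n\ge1$. Then
\begin{align}
 |R_m(w;1)|&\le\frac{2I_m}{M\,|w|^{M}}\,\sec^{m+1}\Bigl(\frac{\arg w}2\Bigr)
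 &&(|\arg w|<\pi),\label{eq:b1}\\
 |R_m(w;q)|&\le\frac{2I_m}{(\Re w)^{M}}&&(\Re w>0,\ 0<q\le1).\label{eq:b2}
\end{align}
In particular, if $x=\Re w\ge1$ and $M=\lfloor2\pi x\rfloor$, the remainder is
$O_n(x^{n-1/2}e^{-2\pi x})$, uniformly in $q$.
\end{thm}

For $n=1$ and odd $m$, \eqref{eq:b1} is exactly Stieltjes' classical bound.

A function $g$ is \emph{completely monotonic} if $(-1)^jg^{(j)}\ge0$ on
$(0,\infty)$ for all $j\ge0$. Put
\[
 m_0=2n(n-1),\qquad \eps_m=(-1)^{n-1+m/2}\quad(m\text{ even}).
\]
The following is the main theorem of the paper.

\begin{thm}\label{thm:main}
\textup{(1)} Let $n\ge1$ and $0<q\le1$, and let $m\ge\max(2,m_0)$ be even.
Then $\eps_mR_m(\,\cdot\,;q)$ is completely monotonic, and for all $w>0$
\begin{equation}\label{eq:env}
 0<\eps_mR_m(w;q)<\eps_m\bigl\{c_{m+1}\Lambda_{m+1}(w;q)
 +c_{m+2}\Lambda_{m+2}(w;q)\bigr\}.
\end{equation}

\textup{(2)} Let $n\ge3$, and let $m_*$ be the least even integer $\ge n$ such
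that $\eps_mR_m(\,\cdot\,;1)$ is completely monotonic for all even $m\ge m_*$.
Then
\[
 m_*=\begin{cases}m_0-2&\text{if }(-1)^{n-1}B^{(n)}_{m_0-2}\ge0,\\
 m_0&\text{otherwise.}\end{cases}
\]
The first case holds for all sufficiently large $n$, and the second for
$n=3,4,5,6$.

\textup{(3)} If $n\ge3$ and $m>m_0$ is odd, then neither $R_m(\,\cdot\,;1)$
nor $-R_m(\,\cdot\,;1)$ is completely monotonic.
\end{thm}

Theorem \ref{thm:bound} is proved in 4.1, and Theorem \ref{thm:main} in
4.2--4.4. Examples follow in 4.5.

\subsection{Proof of the error bounds}
Let $|\arg t|=\varphi<\pi/2$ and $x=t/\lambda$, so that
$|k\pm ix|\ge k\cos\varphi$. The identity
$\sum_{r=0}^p[p]_r/[b]_r=(b+1)/(b+1-p)$, which follows by induction on $p$,
gives $\sum_rb_{l,r}=a_l(m-l)/M$. Hence \eqref{eq:pf} yields
\begin{equation}\label{eq:rhobound}
\begin{split}
 |\rho_m(t)|&\le|t|^{m+1}\sec^n\!\varphi\;\frac{C_m}M\sum_la_l(m-l)\zeta(m+1-l)\\
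 &=\frac{2I_m}{M!}\,|t|^{m+1}\sec^n\!\varphi .
\end{split}
\end{equation}
This allows us to rotate the path in $R_m(w;1)$ to the ray
$\arg t=-\frac12\arg w$. On that ray
$|e^{-wt}|=\exp(-|wt|\cos(\frac12\arg w))$, and integration gives
\eqref{eq:b1}.

For \eqref{eq:b2} take $\varphi=0$. As $l^{M-1}\le l^M-(l-1)^M$, we have for
$u>0$
\[
 \tau(l\tau)^{M-1}e^{-ul\tau}\le M\int_{(l-1)\tau}^{l\tau}t^{M-1}e^{-ut}\,dt .
\]
Therefore $\int t^{M-1}e^{-ut}d\mu_q\le M!/u^M$ for all $q$, which gives
\eqref{eq:b2}. The last assertion follows from $I_m=O_n(m!/\lambda^m)$ and
Stirling's formula for $m!$. \qed

\subsection{Reduction to one Bernoulli number}
In 4.2 and 4.3, $m$ is even. For $t>0$, \eqref{eq:pf} reads
\begin{equation}\label{eq:even}
 \eps_m\rho_m(t)=C_mt^{m+1}\Im Y(t/\lambda).
\end{equation}
For $m>n$ put
\[
 Z_m=\sum_{k\ge1}\Re\gamma_{k,0}=\sum_{2r\le d}(-1)^ra_{2r}\,\zeta(m-2r).
\]
As $x\to\infty$, dominated convergence gives $x\Im Y(x)\to Z_m$. Also
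$\rho_m(t)/t^m\to-c_m$ as $t\to\infty$. Thus
\begin{equation}\label{eq:cZ}
 \eps_mc_m=-\lambda C_mZ_m .
\end{equation}
So $\eps_m\rho_m\ge0$ requires $Z_m\ge0$. We show that the converse holds
under the assumption
\begin{equation}\tag{H}
 n\ge3,\qquad m-d\ge\tfrac56m_0 .
\end{equation}
This assumption is satisfied if $n\ge3$ and $m\ge m_0$, and also if $n\ge6$
and $m\ge m_0-4$. It implies
\[
 m\ge12,\qquad m-n\ge9,\qquad \eta:=\frac d{m-n}\le\frac29 .
\]
Let $\beta=3\pi/5$. Since $(l+1)e_{l+1}\le e_1e_l$ and
$\lambda e_1=\pi m_0/2$, (H) also gives
\begin{equation}\label{eq:ratio}
 a_{l+1}\le\frac{\beta}{l+1}\,a_l,\qquad a_l\le\frac{\beta^l}{l!},\qquad
 a_1=\frac{\pi nd}{m-1}\ge\frac{6\pi}{m-1}.
\end{equation}
Finally, $2^9(\zeta(9)-1)<1.03$, and so
\begin{equation}\label{eq:tail}
 \sum_{k\ge2}k^{-j}\le1.03\cdot2^{-j}\qquad(j\ge9).
\end{equation}

\begin{lem}\label{lem:W}
Under \textup{(H)} we have $(1+x^2)\Im Y(x)=xZ_m+W(x)$ for $x\ge0$, where $W$
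is bounded and $W(x)\ge a_1/10$.
\end{lem}

\begin{proof}
Separating the terms with $r=0$, we get
\begin{align*}
 W(x)=\Im\gamma_{1,0}
 &+\sum_{k\ge2}\frac{k(1+x^2)\Im\gamma_{k,0}-x(k^2-1)\Re\gamma_{k,0}}{k^2+x^2}\\
 &+\Im\sum_{k\ge1}\sum_{r\ge1}\gamma_{k,r}\frac{k^r(1+x^2)}{(k-ix)^{r+1}} .
\end{align*}
Each factor multiplying $\Im\gamma_{k,0}$, $\Re\gamma_{k,0}$ or $\gamma_{k,r}$
has modulus at most $k$. Hence
\begin{equation}\label{eq:W}
 |W(x)-\Im\gamma_{1,0}|\le\sum_{r\ge1}|\gamma_{1,r}|
 +\sum_{k\ge2}\sum_{l,r}b_{l,r}k^{l+1-m}.
\end{equation}
By \eqref{eq:ratio}, the sum $\Im\gamma_{1,0}=a_1-a_3+\cdots$ has decreasing
terms, so that
\[
 \Im\gamma_{1,0}\ge(1-\beta^2/6)\,a_1\ge0.40\,a_1 .
\]

The quotient $[d-l]_r/[m-l-1]_r$ does not increase with $l$ and is at most
$(d/(m-1))^r$. Therefore
\[
 b_{l+1,r}\le\frac\beta{l+1}\,b_{l,r},\qquad \sum_{r\ge1}b_{l,r}\le\eta\,a_l .
\]
It follows that $b_{2,r}-b_{4,r}+\cdots$ lies in $[0,\beta^2b_{0,r}/2]$. As
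$\beta^2/2<2$, this gives $|\Re\gamma_{1,r}|\le b_{0,r}$. In the same way
$0\le\Im\gamma_{1,r}\le\beta b_{0,r}$. Since
$\eta/a_1=(1+\eta)/(\pi n)\le11/(27\pi)$, we obtain
\[
 \sum_{r\ge1}|\gamma_{1,r}|\le\sqrt{1+\beta^2}\;\eta\le0.28\,a_1 .
\]
By \eqref{eq:ratio} and \eqref{eq:tail}, the last sum in \eqref{eq:W} is at
most
\[
 \tfrac{11}9\cdot1.03\cdot2^{1-m}e^{2\beta}\le110\cdot2^{-m}\le0.02\,a_1,
\]
where we used $m\ge12$. Thus $W\ge(0.40-0.28-0.02)a_1$, and \eqref{eq:W} shows
that $W$ is bounded.
\end{proof}

\subsection{The sign of $Z_m$}
For large $n$ and $m$ near $m_0$, the sum $Z_m$ is close to the Taylor series
of $\cos(\pi/2)$, and its value is only of order $1/m$. We remove this
cancellation by splitting off the largest zero of an associated polynomial.

\begin{lem}\label{lem:Z}
Let $n\ge3$.
\begin{enumerate}
\item[(i)] $Z_m>0$ for all even $m\ge m_0$.
\item[(ii)] $Z_{m_0-4}<0$ for $n\ge7$.
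\item[(iii)] $Z_{m_0-2}>0$ for all sufficiently large $n$.
\end{enumerate}
\end{lem}

\begin{proof}
In each case (H) holds. Put $U=\sum_r(-1)^ra_{2r}$. By \eqref{eq:ratio} and
\eqref{eq:tail},
\begin{equation}\label{eq:ZU}
 |Z_m-U|\le1.03\cdot2^{-m}\cosh2\beta\le23\cdot2^{-m}\le0.07/m .
\end{equation}

\emph{Step 1: the zeros.} Let $h=\lfloor d/2\rfloor$ and, for $y>0$,
\begin{gather*}
 F(y)=\Re\prod_{j=1}^d\Bigl(1+\frac{i\lambda j}y\Bigr)
 =\sum_{r=0}^h(-1)^r\frac{e_{2r}\lambda^{2r}}{y^{2r}},\\
 \vartheta(y)=\sum_{j=1}^d\arctan\frac{\lambda j}y .
\end{gather*}
The argument $\vartheta$ of the product decreases from $d\pi/2$ to $0$. So
there are $y_1>\dots>y_h>0$ with $\vartheta(y_j)=(2j-1)\pi/2$, and
$F(y)=\prod_{j}(1-y_j^2/y^2)$.

For $u>0$ we have $u-u^3/3\le\arctan u\le u-u^3/(3+3u^2)$. Together with
$\sum j=m_0/4$ and $\sum j^3=(m_0/4)^2$, this gives
\begin{equation}\label{eq:theta}
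 \frac{m_0}y\Bigl(1-\frac{\pi^2m_0}{3y^2}\Bigr)\le\frac2\pi\,\vartheta(y)
 \le\frac{m_0}y\Bigl(1-\frac{\pi^2m_0}{3(y^2+\pi^2m_0^2/n^2)}\Bigr).
\end{equation}
We draw four conclusions.
\begin{enumerate}
\item[(a)] $y_j\le m_0/(2j-1)$ for all $j$.
\item[(b)] $y_1\le m_0-2$. For $n\ge4$, the right side of \eqref{eq:theta} is
at most $1$ at $y=m_0-2$, because $6/\pi^2+6/n^2<1$. For $n=3$ we have
$y_1=2\pi\sqrt2<10$.
\item[(c)] $y_1>m_0-4$ for $n\ge7$. The left side of \eqref{eq:theta} exceeds
$1$ at $y=m_0-4$, because $(m_0/(m_0-4))^2<12/\pi^2$.
\item[(d)] $y_1=m_0-\pi^2/3+o(1)$ as $n\to\infty$. At $y=m_0-c$ with $c$
fixed, both sides of \eqref{eq:theta} are $1+(c-\pi^2/3+o(1))/m_0$.
\end{enumerate}

\emph{Step 2: splitting off $y_1$.} Let $E_r$ be the $r$-th elementary
symmetric function of $y_2^2,\dots,y_h^2$, so that
$e_{2r}\lambda^{2r}=E_r+y_1^2E_{r-1}$. Put
\[
 V(m)=\sum_{r=0}^{h-1}\frac{(-1)^rE_r}{[m-1]_{2r}},\qquad
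 \kappa=\frac{y_1^2}{(m-1)(m-2)} .
\]
Then
\begin{equation}\label{eq:U}
 U=V(m)-\kappa V(m-2)=\Delta+(1-\kappa)V(m-2),
\end{equation}
where
\[
 \Delta=V(m)-V(m-2)=\sum_{r=1}^{h-1}(-1)^{r-1}E_r\,
 \frac{2r(2m-3-2r)}{[m-1]_{2r+2}} .
\]
By (a) and (H),
\[
 \sigma:=\frac{E_1}{(m-d)^2}\le\frac{36}{25}\Bigl(\frac{\pi^2}8-1\Bigr)<0.34 .
\]
Every linear factor in the denominators of $V(m-2)$ and of $\Delta$ is at
least $m-2h\ge m-d$. Moreover $(r+1)E_{r+1}\le E_1E_r$. So in both alternating
sums, each term is at most $\sigma$ times its predecessor in modulus.
Consequently
\begin{equation}\label{eq:V}
 1-\sigma\le V(m-2)\le1,\qquad(1-\sigma)\Delta_1\le\Delta\le\Delta_1,
\end{equation}
where
\[
 \Delta_1=\frac{2E_1(2m-5)}{[m-1]_4}\le\frac{4\sigma}{m-1}.
\]
The last inequality uses $d\ge4$. If $d<4$, then $E_1=\Delta=0$.

\emph{Step 3: the three cases.} In case (i), (b) gives $1-\kappa\ge1/(m-1)$.
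Hence $U\ge0.66/(m-1)$ by \eqref{eq:U} and \eqref{eq:V}.

In case (ii) we have $m\ge80$, and (c) gives
\[
 \kappa\ge\frac{m^2}{(m-1)(m-2)}\ge1+\frac3m .
\]
Hence $U\le1.36/(m-1)-1.98/m<-0.5/m$.

In case (iii) let $n\to\infty$. We have $E_1=\lambda^2e_2-y_1^2$ and
$e_2\sim e_1^2/2$. With (d) it follows that
\[
 \sigma\to\sigma_0=\frac{\pi^2}8-1,\qquad m\Delta_1\to4\sigma_0,\qquad
 m(\kappa-1)\to7-\frac{2\pi^2}3>0 .
\]
Hence
\[
 \liminf mU\ge4\sigma_0(1-\sigma_0)-\Bigl(7-\frac{2\pi^2}3\Bigr)>0.71-0.43 .
\]
In all three cases \eqref{eq:ZU} shows that $Z_m$ has the sign of $U$.
\end{proof}

\subsection{Proof of the main theorem}
(1) We claim that $\eps_m\rho_m>0$ on $(0,\infty)$. For $n\ge3$ this follows
from \eqref{eq:even}, Lemma \ref{lem:W} and Lemma \ref{lem:Z}(i). For $n\le2$
we have $\Re\gamma_{k,0}>0$ and $\Im\gamma_{k,0}\ge0$, and $\gamma_{k,1}>0$
if $n=2$. So every term of $\Im Y(x)$ is positive for $x>0$.

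Thus $\eps_mR_m$ is the Laplace transform of a nonzero positive measure. It is
therefore positive and completely monotonic. The upper bound in
\eqref{eq:env} follows from $\eps_{m+2}R_{m+2}>0$, because
$\eps_{m+2}=-\eps_m$ and
$R_m=c_{m+1}\Lambda_{m+1}+c_{m+2}\Lambda_{m+2}+R_{m+2}$.

(2) By Bernstein's theorem and the uniqueness of Laplace transforms,
$\pm R_m(\,\cdot\,;1)$ is completely monotonic if and only if $\pm\rho_m\ge0$
on $(0,\infty)$. By \eqref{eq:cZ}, the inequality
$(-1)^{n-1}B^{(n)}_{m_0-2}\ge0$ is equivalent to $Z_{m_0-2}\ge0$.

Let $n\ge7$. The property holds for $m\ge m_0$ by (1), and it fails for
$m=m_0-4$ by Lemma \ref{lem:Z}(ii). By Lemma \ref{lem:W}, it holds for
$m=m_0-2$ exactly when $Z_{m_0-2}\ge0$. Lemma \ref{lem:Z}(iii) shows that this
is so for large $n$.

For $n=3,4,5,6$, the values of $Z_{m_0-2}$ are respectively
\begin{align*}
 \zeta(10)-\frac{2\lambda^2\zeta(8)}{[9]_2}&=-0.100\ldots,\\
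 \zeta(22)-\frac{11\lambda^2\zeta(20)}{[21]_2}&=-0.033\ldots,\\
 \zeta(38)-\frac{35\lambda^2\zeta(36)}{[37]_2}
 +\frac{24\lambda^4\zeta(34)}{[37]_4}&=-0.013\ldots,\\
 \zeta(58)-\frac{85\lambda^2\zeta(56)}{[57]_2}
 +\frac{274\lambda^4\zeta(54)}{[57]_4}&=-0.006\ldots .
\end{align*}
They are negative, so the property fails at $m_0-2$, and $m_*=m_0$.

(3) Let $\eps=\eps_{m-1}$. Lemma \ref{lem:W}, applied to the index $m-1$ at
$x=0$, gives $\eps c_m>0$. Lemma \ref{lem:Z}(i) and \eqref{eq:cZ}, applied to
the index $m+1$, give $\eps c_{m+1}>0$. Now $\rho_m(t)\sim c_{m+1}t^{m+1}$ as
$t\to0$, while $\rho_m(t)\sim-c_mt^m$ as $t\to\infty$. So $\rho_m$ changes
sign. \qed

\subsection{Examples}
For $n=3$ we recover the range $m\ge12$ of \cite{KP1}, now for all $0<q\le1$.
The obstruction at $m=10$ is $B^{(3)}_{10}=-3/11<0$. For $n=4,5,6$ the exact
thresholds are $24$, $40$ and $60$. For instance, when $n=4$ the truncations
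of \eqref{eq:exp} at $m=24,26,28,\dots$ are alternately lower and upper bounds
for $\log G_4(w;q)$, for all $w>0$ and $0<q\le1$. We have not determined the
value of $n$ from which $m_*=m_0-2$ always holds.

\section{A product representation for $G_n(w;q)$}
From now on $q=e^{-\tau}$ is complex with $\Re\tau>0$. Put
$\omega=2\pi i/\tau$, so that $\Im\omega>0$. For $a\notin\mathbf R$ define
\[
 H(w,a)=G_n(w+a)\prod_{r=0}^nG_{n-r}(1+a)^{-\binom{w-1}r}.
\]
The powers are formed with the branches \eqref{eq:G} and the principal branch
of $\log G_0$.

\begin{thm}\label{thm:prod}
As meromorphic functions of $w\in\C$,
\[
 G_n(w;q)=q^{\frac12\binom{w-1}{n+1}}\,G_n(w)
 \prod_{j=1}^\infty H(w,j\omega)H(w,-j\omega).
\]
The product converges absolutely and locally uniformly.
\end{thm}

For $n=1$ this is a variant of the formula of \cite{AR}, which in turn is an
analogue of a formula of Narukawa \cite{Na}. We follow \cite{AR} in using
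Poisson summation.

Let $g$ be holomorphic on a convex domain containing $[1,n+1]$. Denote by $Jg$
the unique function with $(Jg)^{(n+1)}=g$ that vanishes at $1,\dots,n+1$. The
Hermite--Genocchi formula for divided differences gives
\begin{equation}\label{eq:J}
 J1=\binom{w-1}{n+1},\qquad|Jg(w)|\le\Bigl|\binom{w-1}{n+1}\Bigr|\,\sup|g|,
\end{equation}
the supremum being taken over the convex hull of $w$, $1$ and $n+1$.

\begin{proof}[Proof of Theorem \ref{thm:prod}]
By \eqref{eq:Psi}, $\Psi(w)=\int_0^\infty f(t)e^{-wt}dt$ for $\Re w>0$.
Rotation of the path and Watson's lemma give, as $w\to\infty$ in
$|\arg w|\le\pi-\delta$,
\begin{equation}\label{eq:watson}
 \Psi(w)=w^{-1}+O(|w|^{-2}),\qquad\Psi'(w)=O(|w|^{-2}).
\end{equation}
Hence $\Psi(w+j\omega)+\Psi(w-j\omega)=O(j^{-2})$ as $j\to\infty$, locally
uniformly in $(w,\tau)$.

Let $\Psi(w;q)=\partial_w^{n+1}\log G_n(w;q)$. For $\tau>0$ and $\Re w>0$,
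\eqref{eq:lambert} gives $\Psi(w;q)=\tau\sum_{l\ge1}f(l\tau)e^{-l\tau w}$. The
function $f(|t|)e^{-w|t|}$ is continuous and decays exponentially. Its Fourier
transform is $\Psi(w+iy)+\Psi(w-iy)=O(y^{-2})$. Poisson summation therefore
applies, and it gives
\begin{equation}\label{eq:poisson}
 \Psi(w;q)=\Psi(w)-\frac\tau2
 +\sum_{j\ge1}\{\Psi(w+j\omega)+\Psi(w-j\omega)\}.
\end{equation}
Both sides are holomorphic on the connected set where $\Re\tau>0$, $\Re w>0$
and $|\Im w|<\Im\omega$. So \eqref{eq:poisson} holds there, and then for all
$w$ by meromorphic continuation.

Now apply $J$ on the half-strip $\Re w>0$, $|\Im w|<\Im\omega$. By
\eqref{eq:nodes}, $J\Psi(\,\cdot\,;q)=\log G_n(\,\cdot\,;q)$ and
$J\Psi=\log G_n$. The $r$-th forward difference of $\log G_n(w+a)$ at $w=1$ is
$\log G_{n-r}(1+a)$. Newton's interpolation formula thus gives
$J[\Psi(\cdot+a)]=\log H(\cdot,a)$. This proves the identity on the
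half-strip. By \eqref{eq:J}, the $j$-th factor of the product is $1+O(j^{-2})$
on every disc, so the identity extends to $\C$.
\end{proof}

In particular, $G_n(w;q)/G_n(w)$ is holomorphic and has no zeros in the strip
$|\Im w|<\Im\omega$. There it equals $e^{L(w)}$, where
\begin{equation}\label{eq:L}
 L=J[\Psi(\,\cdot\,;q)-\Psi].
\end{equation}

\section{The classical limit of $G_n(w;q)$}
Let $q$ run through a sequence in the unit disc that tends to $1$, and let
$\tau=-\log q\to0$.

\begin{thm}\label{thm:limit}
For $n\ge1$ the following are equivalent.
\begin{enumerate}
\item[(a)] $G_n(w;q)\to G_n(w)$ uniformly on compact subsets of
$\C\setminus\Z_{\le0}$.
\item[(b)] $G_n(w;q)\to G_n(w)$ uniformly in some neighbourhood of $w=1$.
\item[(c)] Condition \eqref{eq:crit} holds.
\end{enumerate}
For $n\ge2$, the holomorphic functions that arise as uniform limits near $w=1$
along such sequences are exactly
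\begin{equation}\label{eq:exotic}
 G_n(w)\exp\{c\,(e^{\pm2\pi iw}-1)\},\qquad c\in\C .
\end{equation}
\end{thm}

The equivalence for $n=1$ can also be approached through Zhang's formula
\cite{Zh}. The logarithmic term in \eqref{eq:crit} and the limits
\eqref{eq:exotic} belong to the case $n\ge2$.

\subsection{The exponential term}
We have $\overline{G_n(\bar w;\bar q)}=G_n(w;q)$. After splitting the sequence
in two, we may therefore suppose that $\Im\tau\ge0$, that is,
$\Re\omega\ge0$. Put
\[
 p=e^{2\pi i\omega}=e^{-4\pi^2/\tau},\qquad\xi=\frac{\omega^dp}{d!},\qquad
 \Theta(w,p)=\sum_{j,l\ge1}j^dl^np^{jl-1}e^{-2\pi ilw}.
\]
From $1/(1-q)=1/\tau+\frac12+O(|\tau|)$ we get
\[
 \Re\frac1\tau=\frac{1-|q|^2}{2|1-q|^2}+O(|\tau|).
\]
Hence \eqref{eq:crit} is equivalent to $\xi\to0$.

\begin{prop}\label{prop:key}
Let $K\subset\C$ be compact, $b=\max_K|\Im w|$ and $\delta>0$. If $\tau\to0$
with $\Im\tau\ge0$ and $\Im\omega\ge b+\delta$, then uniformly on $K$
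\[
 \Psi(w;q)-\Psi(w)=-\frac\tau2+O(|\tau|^2)
 +(2\pi i)^{n+1}\xi\,\{\Theta(w,p)+O(|\tau|)\}.
\]
\end{prop}

\begin{proof}
The polynomial $P$ vanishes at $-1,\dots,-d$, and $P(-n-k)=(-1)^dP(k)$. So
\eqref{eq:Psi} gives the reflection formula
\[
 \Psi(y)+\Psi(n-y)=S(y):=n!\sum_{k\in\Z}\frac{P(k)}{(y+k)^{n+1}} .
\]
For $\Im y<0$ and $r\ge1$, Lipschitz' formula states that
\[
 \sum_{k\in\Z}(y+k)^{-r-1}=\frac{(2\pi i)^{r+1}}{r!}\sum_{l\ge1}l^re^{-2\pi ily}.
\]
Expanding $P(k)$ in powers of $y+k$, we obtain
\[
 S(y)=\sum_{s=0}^d\binom nsP^{(s)}(-y)\,(2\pi i)^{n+1-s}
 \sum_{l\ge1}l^{n-s}e^{-2\pi ily}.
\]
The $j$-th term of the series in \eqref{eq:poisson} equals
\[
 \{\Psi(w+j\omega)-\Psi(n-w+j\omega)\}+S(w-j\omega).
\]
Since $\Re\omega\ge0$, \eqref{eq:watson} shows that the expression in braces
is $O(|j\omega|^{-2})$. These terms contribute $O(|\tau|^2)$ in total.

In $S(w-j\omega)$ we have
\[
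 P(j\omega-w)=\frac{(j\omega)^d}{d!}+O(j^d|\omega|^{d-1}),\qquad
 P^{(s)}(j\omega-w)=O(j^d|\omega|^{d-1})\quad(s\ge1).
\]
Moreover $e^{-2\pi il(w-j\omega)}=p^{jl}e^{-2\pi ilw}$, and on $K$
\begin{equation}\label{eq:maj}
 |p^{jl-1}e^{-2\pi ilw}|\le e^{2\pi(b+\delta)}e^{-2\pi\delta jl}.
\end{equation}
Summation over $j$ and $l$ gives the assertion.
\end{proof}

Suppose that $\Im\omega\to\infty$. Then Proposition \ref{prop:key} applies to
every $K$, and $\Theta(w,p)=e^{-2\pi iw}+O(|p|)$. We have
$J[e^{-2\pi iw}]=(-2\pi i)^{-n-1}(e^{-2\pi iw}-1)$. So \eqref{eq:J} and
\eqref{eq:L} yield, uniformly on compact subsets of $\C$,
\begin{equation}\label{eq:asym}
\begin{split}
 \log\frac{G_n(w;q)}{G_n(w)}={}&-\frac\tau2\binom{w-1}{n+1}
 +(-1)^{n+1}\xi\,(e^{-2\pi iw}-1)\\
 &+O\bigl(|\tau|^2+|\xi|(|\tau|+|p|)\bigr).
\end{split}
\end{equation}

\subsection{Proof of Theorem \ref{thm:limit}}
If (c) holds, then $\xi\to0$. Hence $p\to0$ and $\Im\omega\to\infty$, and
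\eqref{eq:asym} gives (a). Clearly (a) implies (b).

Now suppose that $G_n(\,\cdot\,;q)$ converges uniformly near $1$ to a
holomorphic function $g$. As $g(1)=1$, there is a disc $D$ about $1$ in which
$G_n(\,\cdot\,;q)$ eventually has no zeros and no poles, and on which
$\Psi(\,\cdot\,;q)\to(\log g)^{(n+1)}$ uniformly.

We first show that $\liminf\Im\omega>0$. Otherwise $\Im\omega\to0$ and
$\Re\omega\to+\infty$ along a subsequence. Fix a large integer $N$. By
Dirichlet's approximation theorem there are integers $j,k$ with $1\le j\le N$
and $|j\Re\omega-k|\le1/N$. Eventually $k\ge1$, and the point $w=1+j\omega-k$
lies in $D$. At this point $q^{w+k-1}=1$. All exponents in \eqref{eq:Gq} have
the same sign, so $w$ is a zero or a pole. This is a contradiction.

Proposition \ref{prop:key} therefore applies on a small closed disc
$K\subset D$ about $1$. Pass to any subsequence along which $p$ converges, say
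to $p_0$. By \eqref{eq:maj}, $\Theta(\,\cdot\,,p)\to\Theta(\,\cdot\,,p_0)$
uniformly on $K$, and so
\[
 (2\pi i)^{n+1}\xi\,\{\Theta(w,p_0)+o(1)\}\longrightarrow
 (\log g)^{(n+1)}(w)-\Psi(w).
\]
The function $\Theta(\,\cdot\,,p_0)$ is not identically zero. If $p_0=0$, it
equals $e^{-2\pi iw}$. If $p_0\ne0$, its $l$-th Fourier coefficient is
$l^np_0^{l-1}(1+o(1))$ as $l\to\infty$. It follows that $\xi$ tends to a
finite limit $\xi_0$ along the subsequence, and that $\xi_0=0$ if $g=G_n$.
Every subsequence has a further subsequence of this kind. Hence (b) implies
$\xi\to0$, which is (c).

Let $n\ge2$. Then $\xi\to\xi_0$ forces $p\to0$, and \eqref{eq:asym} shows that
$g$ has the form \eqref{eq:exotic} with the lower sign and
$c=(-1)^{n+1}\xi_0$. The upper sign arises by conjugation.

It remains to realize a given $\xi_0\ne0$. For a large integer $N$, the map
\[
 \omega\longmapsto N+\frac{\log(d!\,\xi_0)-d\log\omega}{2\pi i}
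\]
is a contraction of the disc $|\omega-N|\le\sqrt N$ into itself. Its fixed
point satisfies $\xi=\xi_0$ and $\Im\omega=\frac d{2\pi}\log N+O(1)$. The
corresponding values of $q$ lie in the unit disc and tend to $1$. By
\eqref{eq:asym} they give the required limit. \qed

\subsection{Examples}
Every non-tangential approach satisfies \eqref{eq:crit}, for all $n$. Along a
circle tangent to the unit circle at $1$, the quotient $(1-|q|^2)/|1-q|^2$ is
constant, so the classical limit fails for every $n$. Along the curve
\[
 1-|q|^2=\frac{n-\frac12}{2\pi^2}\,|1-q|^2\log\frac1{|1-q|},
\]
the functions $G_1(w;q),\dots,G_n(w;q)$ converge locally uniformly to their
classical counterparts, but $G_{n+1}(w;q)$ does not.

\end{document}
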